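\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PPP}{\mathcal P}
\newcommand{\HHH}{\mathcal H}
\newcommand{\NNN}{\mathcal N}
\newcommand{\GGG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Prob}{Prob}

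\begin{document}

\title[An optimal bound for projective models of $K3$ surfaces]
{Lagrangian sublattices and an optimal bound for the projective models of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an effective form of Sterk's finiteness theorem for all complex $K3$ surfaces of
Picard number at least $5$. When there is a Jacobian fibration, and in particular when the
Picard number is at least $12$, the bound is linear in the degree of the model and in the
discriminant of the N\'eron--Severi lattice, and neither exponent can be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a projective $K3$ surface $X$ and an even integer $d>0$. The nef classes of square
$d$ on $X$ form finitely many orbits under $\Aut(X)$. This is due to Sterk~\cite{Sterk} over
the complex numbers and to Lieblich and Maulik~\cite{LM} in odd characteristic; see
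also~\cite{BLL,HuyFin}. The problem of making it effective was taken up by
Shimada~\cite{Shimada}. From the classification of the holes of the Leech lattice he deduced that
\begin{equation}\label{eq:Shimada}
\gen{v,w}\le \sqrt{1081}\,(529d+1)/23
\end{equation}
for every vector $v\in \mathrm{II}_{1,25}$ of square $d$ in the Conway chamber with Weyl
vector $w$. He transferred this to $K3$ surfaces by Borcherds' method~\cite{Borcherds}. The
result refers to a list of chambers that must be computed for each N\'eron--Severi lattice.
The list can be long even for small discriminants, and a general bound is left open
in~\cite{Shimada}.

We prove an inequality of the form~\eqref{eq:Shimada} for every even hyperbolic lattice of rank
at least $3$, with an arbitrary primitive isotropic vector in place of $w$. No list of chambers
is needed.

We first fix notation. Let $S$ be an even lattice of signature $(1,\rho-1)$ with $\rho\ge3$,
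and put $\Delta:=|S^\vee/S|$. We choose a positive cone $\PPP$, and put
$\HHH:=\{x\in\PPP\mid\gen{x,x}=1\}$. An \emph{isotropic vector} of $S$ or $S\otimes\R$ is a
nonzero vector of square $0$ in the closure of $\PPP$. Let $\Gamma_S$ be the group of
isometries of $S$ that preserve $\PPP$ and act trivially on $S^\vee/S$. It acts from the right.
Let $f\in S$ be a primitive isotropic vector. Its \emph{divisibility} is the positive integer
$N$ with $\gen{f,S}=N\Z$. We have $N^2\mid\Delta$. For $x\in\PPP$, we put
$$
\height(x):=\min_{g\in\Gamma_S}\gen{x,f^g},\qquad
\varphi(x):=\min\{\gen{x,e}\mid e\in S\text{ is isotropic}\}.
$$
Throughout, $\eps$ is an arbitrarily small positive number. Unless stated otherwise, the
constants implied by $\ll$ and $O(\cdot)$ depend only on $\rho$ and, where it occurs, on $\eps$.

The following is the main theorem.

\begin{theorem}\label{thm:main}
Let $v\in S\cap\PPP$ be a vector of square $d$.
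\begin{itemize}
\item[(1)] If $N=1$, then $\height(v)\ll\Delta\, d$. More precisely, every $x\in\HHH$ satisfies
$$\height(x)\ll\Delta\,\max(1,\,1/\varphi(x)).$$
\item[(2)] For any $N$, we have $\height(v)\ll N\Delta^{1+\eps}d$.
\end{itemize}
\end{theorem}

The constants are effectively computable, but we have not evaluated them. The method also
determines the usual size of the height. Let $\Prob$ be the hyperbolic volume on
$\HHH/\Gamma_S$, normalized to have total mass $1$.

\begin{theorem}\label{thm:typical}
Suppose that $N=1$. For every $t>0$, we have
$$
\Prob\bigl(\height(x)\le t^{-1}\Delta^{1/2}\bigr)\ll t^{2-\rho},\qquad
\Prob\bigl(\height(x)\ge t\,\Delta^{1/2+\eps}\bigr)\ll t^{2-\rho}.
$$
\end{theorem}

Now let $X$ be a projective $K3$ surface that is complex, or supersingular in characteristic
$>3$, and let $S$ be its N\'eron--Severi lattice. As $\rho\le22$, the constants become
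independent of $X$. If $\rho\ge5$, then $X$ has a genus one fibration. The divisibility of the
fiber class is the multisection index. A fibration with a section exists on every complex $X$
with $\rho\ge12$ (\cite[Chapters 11 and 14]{Huy}), and on every supersingular $X$ of Artin
invariant at most $9$ (\cite[Corollary 1.13.5]{Nikulin}).

\begin{corollary}\label{cor:K3}
Suppose that $\rho\ge3$. Let $f$ be the fiber class of a genus one fibration on $X$, and let
$v$ be a nef class of square $d>0$.
\begin{itemize}
\item[(1)] There is $g\in\Aut(X)$ with $\gen{v^g,f}\ll N\Delta^{1+\eps}d\le\Delta^{3/2+\eps}d$.
\end{itemize}
Suppose further that the fibration has a section $\sigma$. Let $h:=2f+\sigma$, which is nef of
square $2$, and let $\mu$ be the covering radius of the definite lattice
$(\Z f+\Z\sigma)^\perp$.
\begin{itemize}
\item[(2)] There is $g\in\Aut(X)$ with $\gen{v^g,f}\ll\Delta\,d$ and
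$\gen{v^g,h}\ll(1+\mu^2)\Delta\,d$.
\item[(3)] If $C$ is the class of a smooth rational curve or of a fiber of a genus one
fibration, then there is $g\in\Aut(X)$ with $\gen{C^g,f}\ll\Delta$.
\item[(4)] The group $\Aut(X)$ is generated by elements $g$ with $\gen{f^g,f}\ll\Delta^2$.
\end{itemize}
\end{corollary}

A bound for $\gen{v,f}$ gives an explicit finite list of candidates for the projective models
(Remark~\ref{rem:list}). The linear dependence on $\Delta$ in (2) is the best possible.

\begin{theorem}\label{thm:sharp}
For each $\rho$ with $3\le\rho\le20$, there are complex $K3$ surfaces $X$ of Picard number
$\rho$ and arbitrarily large $\Delta$, with a Jacobian fibration of class $f$ and a nef class
$v$ of square $2$, such that $\gen{v^g,f}\gg\Delta$ for all $g\in\Aut(X)$.
\end{theorem}

We do not claim that Theorem~\ref{thm:main}\,(2) is optimal in $N$, or that
Corollary~\ref{cor:K3}\,(3) and (4) are optimal. Surfaces without a genus one fibration are
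not covered.

Apart from~\cite{Shimada}, the closest earlier results are the search bounds for integral
equivalence of quadratic forms by Dietmann~\cite{Dietmann} and by Li and
Margulis~\cite{LiMargulis}, who also bound generators of orthogonal groups. These bounds are
polynomial in the entries of a Gram matrix, with exponents that grow with the rank. Our
exponents do not depend on the rank.

The proof turns the orbit of $f$ into a set that can be sieved. We glue $S$ to $f^\perp/\Z f$
with the sign reversed, as in Nikulin~\cite{Nikulin}, and obtain a unimodular lattice of
signature $(n,n)$. The orbit of $f$ then corresponds to the Lagrangian sublattices that satisfy
a coprimality condition. We look for one of small volume. Small totally isotropic sublattices,
without this condition, are a classical subject; see Vaaler~\cite{Vaaler}. The sieve is in the
spirit of Ekedahl~\cite{Ekedahl}.

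The paper is organized as follows. Section~\ref{sec:lag} sets up the correspondence.
Section~\ref{sec:sieve} contains the sieve; Proposition~\ref{prop:sieve} is the principal step.
In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:typical} and
Corollary~\ref{cor:K3}. Section~\ref{sec:examples} gives the examples that prove
Theorem~\ref{thm:sharp}, followed by some remarks.

\section{Lagrangians of a split lattice}\label{sec:lag}

In this section and the next, we assume that $N=1$. Then $S=U\oplus K^-$, where $U$ is a
hyperbolic plane with isotropic basis $f,f^*$, $\gen{f,f^*}=1$, and $K^-$ is obtained from a
positive-definite even lattice $K$ by reversing the sign. The lattice $K$ has determinant
$\Delta$ and rank $r:=\rho-2$. We put $n:=r+1$ and
$$
\Pi:=U\oplus\{(k_1^-,k_2)\mid k_1,k_2\in K^\vee,\ k_1-k_2\in K\}\ \subset\ S^\vee\oplus K^\vee .
$$
This is an even unimodular lattice of signature $(n,n)$, hence isomorphic to $U^n$. Its
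sublattices $S$ and $K$ are the orthogonal complements of each other. The group $\Gamma_S$ is
identified with the group of isometries of $\Pi$ that fix $K$ pointwise and preserve $\PPP$.

A \emph{majorant} of $\Pi$ is a Euclidean norm of the form $\norm y^2=\gen{y,y^J}$, where $J$
is an involutive isometry of $\Pi\otimes\R$. It satisfies $|\gen{y,z}|\le\norm y\norm z$. For a
subgroup $\Lambda\subset\Pi$, let $\vol(\Lambda)$ be its covolume in its real span. We have
$\vol(\Pi)=1$. If $z\in\Pi$ is not orthogonal to $\Lambda$, then
\begin{equation}\label{eq:cut}
\vol(\Lambda\cap z^\perp)\le\norm z\vol(\Lambda).
\end{equation}
A point $x\in\HHH$ defines the majorant for which $J$ is $1$ on $\R x\oplus(K\otimes\R)$ and
$-1$ on the orthogonal complement. We write $\norm{\ }_x$ and $\vol_x$ when necessary. An
isotropic vector $e\in S\otimes\R$ has $\norm e_x=\sqrt2\,\gen{x,e}$.

Fix a basis $k_1,\dots,k_r$ of $K$. For $y_1,\dots,y_n\in\Pi\otimes\R$, let
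$c(y_1,\dots,y_n)$ be the vector-valued determinant of the matrix whose $i$th row is
$(y_i,\gen{y_i,k_1},\dots,\gen{y_i,k_r})$. It is orthogonal to $K$, so it lies in $S\otimes\R$.

\begin{lemma}\label{lem:volume}
Suppose that $y_1,\dots,y_n$ is a basis of a totally isotropic subspace. Then
$c(y_1,\dots,y_n)$ is nonzero of square $0$, and
$$
\norm{y_1\wedge\dots\wedge y_n}_x=2^{n/2}\Delta^{-1/2}\,|\gen{x,c(y_1,\dots,y_n)}|.
$$
\end{lemma}

\begin{proof}
On a totally isotropic subspace, the projection to $\R x\oplus(K\otimes\R)$ divides all lengths
by $\sqrt2$. The number $\gen{x,c(y_1,\dots,y_n)}$ is the determinant of the pairing of the
$y_i$ with $x,k_1,\dots,k_r$, and the latter vectors span a parallelepiped of volume
$\Delta^{1/2}$. This gives the formula, and the other assertions follow.
\end{proof}

A \emph{Lagrangian} is a primitive totally isotropic subgroup $L\subset\Pi$ of rank $n$.
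Applying $c$ to a basis of $L$ and adjusting the sign, we get an isotropic vector
$\nu(L)\in L\cap S$. We write
$$\nu(L)=b(L)\,e(L)$$
with $e(L)$ primitive and $b(L)\in\Z_{>0}$. Since $S$ is hyperbolic, $L\cap S=\Z e(L)$. By
Lemma~\ref{lem:volume},
\begin{equation}\label{eq:vol}
\vol_x(L)=2^{n/2}\Delta^{-1/2}\,b(L)\,\gen{x,e(L)}.
\end{equation}
The integer $b(L)$ is the greatest common divisor of the maximal minors of the pairing between
$L$ and $K$, that is, the order of the cokernel of $L\to K^\vee$. As $L/pL$ is its own
orthogonal complement in $\Pi/p\Pi$, we have, for a prime $p$,
\begin{equation}\label{eq:modp}
p\nmid b(L)\iff (L/pL)\cap(K/pK)=0 .
\end{equation}

The next proof uses the splitting familiar from Witt's theorem for unimodular
lattices~\cite{James}.

\begin{lemma}\label{lem:orbit}
The $\Gamma_S$-orbit of $f$ is the set of vectors $e(L)$ with $b(L)=1$.
\end{lemma}

\begin{proof}
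The Lagrangian $L^0:=\Z f\oplus\{(k^-,k)\mid k\in K^\vee\}$ has $\nu(L^0)=f$. Its translates
give one inclusion.

Suppose that $b(L)=1$. Then $L=\Z e(L)\oplus L_1$, where $L_1\to K^\vee$ is bijective. In the
basis formed by the $k_i$ and the dual basis of $L_1$, the Gram matrix of $K+L_1$ is
$\left(\begin{smallmatrix}G&I\\ I&0\end{smallmatrix}\right)$, where $G$ is that of $K$. This
matrix is unimodular and independent of $L$. Hence $\Pi$ is the orthogonal sum of $K+L_1$ and a
hyperbolic plane, and the plane contains $e(L)$. Comparing this decomposition with the one for
$L^0$, we obtain an isometry of $\Pi$ that fixes $K$ pointwise and maps $f$ to $e(L)$. It
preserves $\PPP$, because both vectors lie in the closure of $\PPP$.
\end{proof}

Let $m(x)$ be the least value of $\vol_x(L)$ over all Lagrangians. If $z\in\Pi\setminus L$ has
square $0$, then the primitive closure $L_z$ of $\Z z+(L\cap z^\perp)$ is a Lagrangian
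containing $z$, and~\eqref{eq:cut} gives
\begin{equation}\label{eq:swap}
\vol(L_z)\le\norm z^2\vol(L).
\end{equation}
We put $\tau:=1/\sqrt2$, and call $x\in\HHH$ \emph{thick} if $\varphi(x)\ge\tau$. For isotropic
$z,z'\in S\otimes\R$, the Cauchy--Schwarz inequality in $x^\perp$ gives
\begin{equation}\label{eq:CS}
\gen{z,z'}\le2\gen{x,z}\gen{x,z'}.
\end{equation}
Thus the horoballs $\{\gen{x,e}<\tau\}$, for primitive isotropic $e\in S$, are disjoint, and
their boundary points are thick. If $x$ lies in the horoball at $e$, let $x^\flat$ be the point
where the geodesic from $e$ through $x$ leaves it. If $x$ is thick, put $x^\flat:=x$. The map
$x\mapsto x^\flat$ is a continuous retraction onto the set of thick points.

\begin{lemma}\label{lem:thick}
Put $\kappa:=\max(1,\tau/\varphi(x))$. Then $\gen{x,z}\le\kappa\gen{x^\flat,z}$ for every
isotropic $z$, and $m(x)\le m(x^\flat)/\kappa$.
\end{lemma}

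\begin{proof}
We may assume that $x$ is in the horoball at $e$. Then
$\kappa x=x^\flat+(\kappa^2-1)e/(2\tau)$, and the first inequality follows from~\eqref{eq:CS}.
Since $\norm e_{x^\flat}=1$, by~\eqref{eq:swap} the minimum $m(x^\flat)$ is attained by a
Lagrangian containing $e$. By~\eqref{eq:vol}, its volume at $x$ is $m(x^\flat)/\kappa$.
\end{proof}

A \emph{hyperbolic basis} of $\Pi$ is a basis $e_1,\dots,e_n,e_1^*,\dots,e_n^*$ with
$\gen{e_i,e_j}=\gen{e_i^*,e_j^*}=0$ and $\gen{e_i,e_j^*}=\delta_{ij}$. The following is a
standard fact of reduction theory. We include a proof.

\begin{lemma}\label{lem:reduced}
For any majorant, $\Pi$ has a hyperbolic basis with $\norm{e_i}\norm{e_i^*}\ll1$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $n=0$. Let $e$ be a shortest nonzero vector, and put
$a:=\norm e$. If $a\ge\sqrt2$, then by Minkowski's second theorem $\Pi$ has a basis of bounded
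vectors. Its Gram matrix belongs to a finite set, so a bounded change of basis makes it
hyperbolic.

Suppose that $a<\sqrt2$. Then $\gen{e,e}=0$. The vector $\hat e:=e^J/a^2$ has square $0$ and
length $1/a$, and $\gen{\hat e,e}=1$. The quotient norm on $e^\perp/\Z e$ is a majorant, and
$z\in e^\perp$ with image $\bar z$ satisfies $\norm z^2=\norm{\bar z}^2+\gen{z,\hat e}^2a^2$.
Take a basis of $e^\perp/\Z e$ given by induction, and lift each member to a vector $z$ with
$|\gen{z,\hat e}|\le1/2$. Since $\norm z\ge a$, we have $\norm z^2\le\frac43\norm{\bar z}^2$.
So the lifts $e_i,e_i^*$ $(i\ge2)$ satisfy the required inequalities, and have length $\ll1/a$.
Their orthogonal complement is a hyperbolic plane containing $e_1:=e$. Its second basis vector is
$$
e_1^*=y-\tfrac12\gen{y,y}e,\quad\text{where}\quad
y:=\hat e-\sum_{i\ge2}\bigl(\gen{\hat e,e_i}e_i^*+\gen{\hat e,e_i^*}e_i\bigr).
$$
As $|\gen{y,y}|\le n/2$, we get $\norm{e_1^*}\ll1/a$.
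\end{proof}

We put $a_i:=\norm{e_i}$, and call a hyperbolic basis \emph{reduced} if
$$
\norm{e_i^*}\ll1/a_i,\qquad a_1\le\dots\le a_n,\qquad a_{n-1}a_n\ll1 .
$$
In Lemma~\ref{lem:reduced}, arrange that $\norm{e_i}\le\norm{e_i^*}$ and sort the pairs. This
gives a reduced basis with $a_n\ll1$. It remains reduced if $e_n$ and $e_n^*$ are exchanged.

Let $E_i$ be the subgroup generated by $e_1,\dots,e_i$. Let $\Alt_n$ denote the space of
alternating $n\times n$ matrices. For $A\in\Alt_n(\R)$, we put
$$y_i(A):=e_i^*+\sum_jA_{ij}e_j .$$
For rational $A$, these vectors span a subspace that meets $\Pi$ in a Lagrangian $L(A)$. Every
Lagrangian transverse to $E_n$ arises in this way.

\section{A sieve for Lagrangians}\label{sec:sieve}

Let $x$ be a thick point. We fix a reduced basis for its majorant, and put
$$\beta:=\Delta^{1/2}a_1\cdots a_n,\qquad D:=b(E_n).$$
By~\eqref{eq:vol}, we have
\begin{equation}\label{eq:beta}
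1\le D\le\beta .
\end{equation}

\begin{proposition}\label{prop:sieve}
Let $M$ and $\delta$ be positive integers, and let $A^0\in\Alt_n(\Z[1/M])$. Let $Q$ be a
positive integer prime to $M$ whose prime factors exceed $\delta+1$. For each prime $p\mid Q$,
let $G_p$ be a nonzero polynomial on $\Alt_n(\F_p)$ of degree at most $\delta$. Then there is
$A\in A^0+M\Alt_n(\Z)$ such that
\begin{itemize}
\item[(i)] $p\nmid b(L(A))$ for all primes $p\nmid M$,
\item[(ii)] $G_p(A)\ne0$ for all $p\mid Q$, and
\item[(iii)] $|A_{ij}|\ll(Q\beta/a_i)^\eps$ for $i<j$.
\end{itemize}
The implied constant depends only on $n,\eps,\delta,M$ and $A^0$.
\end{proposition}

Theorem~\ref{thm:main}\,(1) needs only the case $M=Q=1$, $A^0=0$. The point of (iii) is that
the bound involves $\beta/a_i$ and not $\Delta$. For this we choose the rows of $A$ one at a
time, using for each row a sublattice of $K$ of suitably small volume. We prepare three lemmas.

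\begin{lemma}\label{lem:Legendre}
Let $R$ be a positive integer. For each prime $p\mid R$, let $P_p\in\F_p[s_1,\dots,s_k]$ be
nonzero of degree at most $\min(\delta,p-1)$. Then there is $s\in\Z_{>0}^k$ with entries
$\ll_{\delta,\eps}R^\eps$ such that $P_p(s)\ne0$ for all $p\mid R$.
\end{lemma}

\begin{proof}
We specialize one variable at a time, keeping every $P_p$ nonzero. Each variable has to avoid
$\omega_p\le\min(\delta,p-1)$ residue classes modulo $p$. Let $\omega$ be the number of primes
dividing $R$. By inclusion and exclusion, $[1,T]$ contains at least
$$T\prod_p(1-\omega_p/p)-(\delta+1)^\omega\ \ge\ T(\delta+1)^{-\omega}-(\delta+1)^\omega$$
admissible integers. Finally, $(\delta+1)^{2\omega}\ll_{\delta,\eps}R^\eps$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\F$ be a field and $l\ge2$. Consider the orthogonal sum $(\F e\oplus\F e^*)\oplus\Pi'$ of a
hyperbolic plane and a split quadratic space of dimension $2l-2$. Let $V$ be a subspace of
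dimension $l-1$. Choose $V'\subset\Pi'$ of dimension $l-2$ as follows.
\begin{itemize}
\item If $e\notin V$, then $V'$ is the projection of any $(l-2)$-dimensional subspace of
$V\cap e^\perp$.
\item If $e\in V$, then $V'$ contains the projection of $V\cap e^\perp$.
\end{itemize}
Let $\Pi'=\Lambda'\oplus E'$ be a decomposition into totally isotropic subspaces with
$\Lambda'\cap V'=0$. For $t\in E'$, put
$$H(t):=\{y-\gen{y,t}e\mid y\in\Lambda'\},\qquad\Lambda(t):=\F(e^*+t)+H(t).$$
Then the set of $t$ with $\Lambda(t)\cap V\ne0$ lies in an affine hyperplane of $E'$.
\end{lemma}

\begin{proof}
Note that $\Lambda(t)\cap e^\perp=H(t)$. Put $Y:=V\cap(\F e+\Lambda')$. If $e\in V$, then
$Y=\F e$. If $e\notin V$ and $V\not\subset e^\perp$, then $Y=0$. In both cases $H(t)\cap V=0$.
So if $\Lambda(t)\cap V\ne0$, it contains a vector $u$ with $\gen{u,e}=1$, and $t$ is the
$E'$-component of $u$. The vectors $u\in V$ with $\gen{u,e}=1$, if there are any, form an affine
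space of dimension $l-2<\dim E'$.

In the remaining case $e\notin V\subset e^\perp$. Then $Y$ meets the chosen hyperplane of $V$
trivially, so $\dim Y\le1$, and $\Lambda(t)\cap V=H(t)\cap Y$. If $Y$ is a line, it is spanned
by $y+ce$ with $0\ne y\in\Lambda'$. The intersection is then nonzero only if $\gen{y,t}=-c$.
\end{proof}

\begin{lemma}\label{lem:flag}
There are primitive sublattices $K=K_0\supset K_1\supset\dots\supset K_{n-1}=0$ such that $K_i$
has rank $r-i$ and is orthogonal to $E_i$, and
$\vol(K_{i-1})\ll(\beta/a_i)^{n+1}$ for $1\le i\le n-1$.
\end{lemma}

\begin{proof}
The projection $E_i\to K^\vee$ does not increase lengths. Its kernel $E_i\cap S$ is zero or is
generated by an isotropic vector, which has length at least $1$ because $x$ is thick. So the
image has volume at most $a_1\cdots a_i$. By duality, $K^{(i)}:=K\cap E_i^\perp$ satisfies
$$\vol(K^{(i)})\le\Delta^{1/2}a_1\cdots a_i=\beta/(a_{i+1}\cdots a_n).$$
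If $E_i\cap S=0$, then $K^{(i)}$ has rank $r-i$, and we put $K_i:=K^{(i)}$. Otherwise $K^{(i)}$
has rank $r-i+1$, and it contains $K^{(n-1)}=\Z w$, where $0<\norm w\le\beta/a_n$. In this case
we put $K_i:=K^{(i)}\cap w^\perp$. As $\gen{w,w}>0$, this has rank $r-i$, and~\eqref{eq:cut}
gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
In this proof, $p$ always denotes a prime not dividing $M$. Let $\Pi_i$ be the lattice spanned
by $e_j,e_j^*$ $(j>i)$, identified with $E_i^\perp/E_i$.

We define subspaces $V_{p,i}\subset\Pi_i/p\Pi_i$ of dimension $r-i$, with $V_{p,0}=K/pK$, so
that $V_{p,i}$ is obtained from $V_{p,i-1}$ as in Lemma~\ref{lem:local} with $e=e_i$. For
$p\mid D$, any such choice will do. For $p\nmid D$, we take the image of $K_i/pK_i$. This is
allowed: by~\eqref{eq:modp} the space $K/pK$ meets $E_n/pE_n$ trivially, so the image has
dimension $r-i$ and does not contain $e_{i+1}$.

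Let $\Lambda_i\subset\Pi_i[1/M]$ be the span of the vectors $e_j^*+\sum_{k>i}A_{jk}e_k$
$(j>i)$. It depends only on the entries $A_{jk}$ with $i<j<k$. By descending induction on $i$,
we choose these entries so that they satisfy (iii) and the following.
\begin{itemize}
\item[$(*_i)$] For every $p$, the reduction of $\Lambda_i$ meets $V_{p,i}$ trivially. For
$p\mid Q$, the polynomial $G_p$ remains nonzero when these entries are substituted.
\end{itemize}
Condition $(*_{n-1})$ is trivial, and $(*_0)$ is (i) and (ii), by~\eqref{eq:modp}.

Assume $(*_i)$, where $1\le i\le n-1$. Put $B:=2+Q\beta/a_i\ll Q\beta/a_i$, and write
$A_{ij}=A^0_{ij}+Ms_j$ $(j>i)$ with unknown integers $s_j$. By Lemma~\ref{lem:local}, for each
$p$ there is a nonzero polynomial $P_p(s)$ over $\F_p$, of degree at most $1$, whose
nonvanishing implies the first condition of $(*_{i-1})$ at $p$. For $p\mid Q$, regard the
specialized $G_p$ as a polynomial in the $A_{jk}$ with $j<i$, $j<k$, and multiply $P_p$ by one
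of its nonzero coefficients. Now $P_p(s)\ne0$ implies all of $(*_{i-1})$ at $p$, and
$\deg P_p\le\min(\delta+1,p-1)$.

Consider the maximal minors of the pairing between the $n-i+1$ generators of $\Lambda_{i-1}$
and a basis of $K_{i-1}$, which has rank $n-i$. After multiplication by a fixed power of $M$,
they are polynomials in $\Z[s]$ of degree at most $n$. They have the following properties.
\begin{itemize}
\item[(a)] Their coefficients are $\ll B^{O(1)}$. Indeed, a minor is at most $\vol(K_{i-1})$
times the product of the lengths of the generators involved. For bounded $s$ these are all
$\ll B^{O(1)}$, by Lemma~\ref{lem:flag}, the induction hypothesis and $a_n\ll1/a_i$.
\item[(b)] They have no common real zero. Indeed, the image of $K_{i-1}$ in $\Pi_{i-1}$ is
positive-definite, so none of its nonzero real vectors is orthogonal to a maximal totally
isotropic subspace.
\item[(c)] If $p\nmid DQ$ and one of them is nonzero modulo $p$ at $s$, then $(*_{i-1})$ holds
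at $p$. Indeed, a vector in the intersection would be orthogonal to $\Lambda_{i-1}$.
\end{itemize}
Let $\lambda(s)$ be the minor that omits the generator containing $e_i^*$. The other generators
are those of $\Lambda_i$, changed by $-A_{ij}e_i$. So $\lambda$ has degree at most $1$, and its
coefficients as a function of the $A_{ij}$ are, up to sign and the fixed factor, the maximal
minors of the pairing of $e_i$ and the generators of $\Lambda_i$ with $K_{i-1}$. As in (b),
these are not all zero. Let $\alpha$ be a nonzero coefficient of $\lambda(s)$, taken to be the
coefficient of a variable $s_k$ if $\lambda$ is not constant. For $p\nmid DQ\alpha$, we may
replace $P_p$ by $\lambda\bmod p$, by (c).

By Lemma~\ref{lem:Legendre} and~\eqref{eq:beta}, there is $s^0$ of size $\ll B^\eps$ with
$P_p(s^0)\ne0$ for all $p\mid DQ\alpha$. If $\lambda$ is constant, then $s^0$ satisfies
$(*_{i-1})$. Otherwise, we add an integer $z$ to the coordinate $s^0_k$. Every $P_p$ becomes a
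nonzero polynomial in $z$, and $\lambda$ becomes $\alpha(z-z_0)$ with $\alpha z_0\in\Z$. By (b),
some minor $\lambda'$ has $\lambda'(z_0)\ne0$. Then $R:=\alpha^n\lambda'(z_0)$ is a nonzero
integer of size $\ll B^{O(1)}$. For $p\nmid DQ\alpha R$, the polynomials $\lambda$ and
$\lambda'$ in $z$ have no common zero modulo $p$, so $(*_{i-1})$ holds at $p$ for every $z$.
Lemma~\ref{lem:Legendre} gives $z\ll B^\eps$ such that $P_p\ne0$ at the remaining primes. This
completes the induction.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(1)}

Let $x$ be thick. Choose a reduced basis with $a_n\ll1$, so that $\beta\ll\Delta^{1/2}$.
Proposition~\ref{prop:sieve} with $M=Q=1$ gives an integral matrix $A$ with $b(L(A))=1$. For
$i<j$, we have
$$|A_{ij}|\,a_ia_j\ll\beta^\eps a_i^{1-\eps}a_j\ll\beta^\eps .$$
Hence $\norm{y_i(A)}\ll\beta^\eps/a_i$ for every $i$, and
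$\vol(L(A))\ll\Delta^{1/2}\beta^{n\eps-1}$. By~\eqref{eq:vol} and Lemma~\ref{lem:orbit}, after
renaming $\eps$,
\begin{equation}\label{eq:key}
\height(x)\ll\Delta\,\beta^{\eps-1}.
\end{equation}
As $\beta\ge1$, we get $\height(x)\ll\Delta$. Lemma~\ref{lem:thick} gives the inequality for all
$x\in\HHH$. For $x=v/\sqrt d$ we have $\varphi(x)\ge1/\sqrt d$, and therefore
$\height(v)=\sqrt d\,\height(x)\ll\Delta\,d$. \qed

\subsection{Proof of Theorem~\ref{thm:typical}}

For thick $x$ we have $m(x)\le\vol(E_n)\le\beta\Delta^{-1/2}$. By~\eqref{eq:key} and
Lemma~\ref{lem:thick}, every $x\in\HHH$ satisfies the first of the inequalities
$$\height(x)\,m(x)\ll\Delta^{1/2+\eps},\qquad m(x)\ll\Delta^{-1/2}\height(x).$$
The second follows from~\eqref{eq:vol} and Lemma~\ref{lem:orbit}. So either event in the theorem
implies $m(x)\ll1/t$. It suffices to show that
\begin{equation}\label{eq:prob}
\Prob(m(x)\le u)\ll u^r\quad\text{for all } u>0.
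\end{equation}

By~\eqref{eq:vol}, the set $\{x\mid\vol_x(L)\le u\}$ is a horoball at $e(L)$. The stabilizer
$\Gamma_L$ of $L$ in $\Gamma_S$ has finite index in that of $e(L)$, because only finitely many
Lagrangians have a given $\nu(L)$. Since $\dim\HHH=r+1$, the quotient of the horoball by
$\Gamma_L$ has volume $c_Lu^r\vol(\HHH/\Gamma_S)$ for some constant $c_L$. Thus
$\Prob(m(x)\le u)\le u^r\sum c_L$, where the sum is over representatives of the
$\Gamma_S$-orbits.

We use two standard facts on the first pole of an Eisenstein series
(\cite{Langlands}; for the second, see also~\cite[Section 2]{FMT}).
\begin{itemize}
\item The sum of $\vol_x(L')^{-s}$ over the $\Gamma_S$-orbit of $L$ is an Eisenstein series on
$\HHH/\Gamma_S$. It converges for $s>r$, and has a simple pole at $s=r$ with residue $r\,c_L$.
\item The sum over all Lagrangians is the Siegel Eisenstein series of $\mathrm O(n,n)$. It
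converges for $s>n-1=r$, and has a simple pole at $s=r$. Its residue is independent of the
majorant, and so depends only on $n$.
\end{itemize}
All terms are positive. Comparing any finite union of orbits with the whole sum, we find
$\sum c_L\ll1$. This proves~\eqref{eq:prob}. \qed

\subsection{Proof of Theorem~\ref{thm:main}\,(2)}\label{subsec:general}

Put $f_1:=f/N$ and $S_1:=S+\Z f_1$. This is an even lattice of discriminant
$\Delta_1:=\Delta/N^2$, in which $f_1$ has divisibility $1$. We apply Sections~\ref{sec:lag}
and~\ref{sec:sieve} to $(S_1,f_1)$. Choose $\xi\in S_1^\vee$ such that
$$\gen{f_1,\xi}=1,\qquad S=\{s\in S_1\mid\gen{s,\xi}\equiv0\bmod N\}.$$
For $k\in K$, the group $\Gamma_{S_1}$ contains the Eichler transformation
\begin{equation}\label{eq:Eichler}
T_k\colon\ af_1+bf^*+w^-\ \mapsto\
\bigl(a+\gen{w,k}+\tfrac b2\gen{k,k}\bigr)f_1+bf^*+(w+bk)^- .
\end{equation}

\begin{lemma}\label{lem:congruence}
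If $b(L)=1$ and $\gen{e(L),\xi}\equiv1\bmod N$, then $Ne(L)$ is in the $\Gamma_S$-orbit of $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbit}, there is $g\in\Gamma_{S_1}$ with $e(L)^g=f_1$. We have
$\eta:=\xi^g-\xi\in S_1$ and $\gen{\xi^g,f_1}\equiv1\bmod N$. Composing $g$ with a suitable
$T_k$, we may assume that $\eta\in cf_1+NS_1$ for some $c\in\Z$. The identity
$\gen{\xi,\eta}=-\gen{\eta,\eta}/2$ shows first that $N\mid c$, so that $\eta=N\eta'$ with
$\eta'\in S_1$. It then shows that $N\mid\gen{\xi,\eta'}$, so that $\eta'\in S$. Hence $g$
preserves $S$, and fixes $\xi/N$ modulo $S$. For $y\in S_1^\vee$, we have $y^g-y\in S_1$ and
$\gen{y^g-y,\xi^g}=-N\gen{y,\eta'}$, so $y^g-y\in S$. Since $S^\vee=S_1^\vee+\Z\xi/N$, we
conclude that $g\in\Gamma_S$.
\end{proof}

Let $x$ be thick for $S_1$. We will find $L$ as in Lemma~\ref{lem:congruence} with
$\gen{x,e(L)}\ll\Delta^{1+\eps}$. Then $\height(x)\ll N\Delta^{1+\eps}$, and the theorem follows
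from Lemma~\ref{lem:thick} as before, because $v\in S_1$.

\medskip\noindent
{\bf Step 1: charts.}
The maximal totally isotropic subspaces of $U^n$ form a smooth projective scheme over $\Z$. It
has two components, each with geometrically irreducible fibers. Let $\GGG$ be the component
containing $L^0$. Take a reduced basis with $a_n\ll1$. By~\eqref{eq:beta}, all its vectors have
length $\ll\Delta^{1/2}$ and $\gg\Delta^{-1/2}$. Exchanging $e_n$ and $e_n^*$ if necessary, we
may assume that $A\mapsto L(A)$ is an open chart of $\GGG$.

For rational $A$, the index of $\{z\in\Z^n\mid zA\in\Z^n\}$ in $\Z^n$ is a square $\den(A)^2$,
by the normal form of alternating matrices. Thus
$\den(A)^2\,y_1(A)\wedge\dots\wedge y_n(A)$ generates $\bigwedge^nL(A)$. By
Lemma~\ref{lem:volume} and the connectedness of $\Alt_n(\R)$, there is a fixed sign such that
the integral polynomial $P(A):=\pm c(y_1(A),\dots,y_n(A))$ takes its real values in the closure
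of $\PPP$. Putting $F(A):=\gen{P(A),\xi}$, we have
\begin{equation}\label{eq:chart}
\nu(L(A))=\den(A)^2P(A),\qquad\gen{\nu(L(A)),\xi}=\den(A)^2F(A).
\end{equation}
We choose a second hyperbolic basis whose starred vectors span $L^0$. It gives a chart $L'(A')$
of $\GGG$ and an integral polynomial $F'$ with the same property, and $F'(0)=1$.

For $u,u'\in E_n$, let $Z=u\wedge u'$ be the matrix $(u_iu_j'-u_i'u_j)$. The vectors
$y_i(A+tZ)-y_i(A)$ lie in the span of $u$ and $u'$, so $P(A+tZ)$ has degree at most $2$ in $t$.
Suppose that $Z\ne0$. After a rational change of the $e_i$ and the dual change of the $e_i^*$,
we have $u=e_1$ and $u'=e_2$. The coefficient of $t^2$ is then a nonzero multiple of
$c(u,u',y_3,\dots,y_n)$. By Lemma~\ref{lem:volume}, it is nonzero. It is also orthogonal to $u$
and $u'$.

\medskip\noindent
{\bf Step 2: small primes.}
Let $M$ be $8$ times the product of all primes below a sufficiently large bound depending on
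$n$. The chart is dense in $\GGG(\Q_p)=\GGG(\Z_p)$, and $\Z[1/M]$ is dense in
$\prod_{p\mid M}\Q_p$. Hence there is $A^0\in\Alt_n(\Z[1/M])$ with $L(A^0)\equiv L^0\bmod M$.
As $\GGG(\Z/M\Z)$ is finite, $A^0$ can be taken from a finite set that depends only on $n$.

Let $A\in A^0+M\Alt_n(\Z)$. Then $L(A)$ is the image of $L(A^0)$ under an isometry congruent to
$1$ modulo $M$. So $L(A)=L'(A')$ with $A'\in M\Alt_n(\Z_p)$ for all $p\mid M$.
By~\eqref{eq:chart} for the second chart,
\begin{equation}\label{eq:small}
\gen{\nu(L(A)),\xi}\in(\Z_p^\times)^2\quad\text{for all } p\mid M .
\end{equation}

\medskip\noindent
{\bf Step 3: large primes.}
Let $Q$ be the product of the primes that divide $N$ but not $M$, and let $p\mid Q$. The
hypersurface $z^2=F'(A')$ over $\F_p$ has the smooth rational point $(z,A')=(1,0)$. The
component through this point is geometrically irreducible, and it dominates $\Alt_n$. Since $p$
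is large, the Lang--Weil estimate~\cite{LangWeil} gives an integral $A'$ such that, modulo $p$,
the value $F'(A')$ is a nonzero square and $L'(A')$ is transverse to $E_n$. Comparing the two
charts, we see that $F$ takes a nonzero square value on $\Alt_n(\F_p)$.

Let $\mathcal D(A,u,u')$ be the discriminant $F_1^2-4F_0F_2$ of
$F(A+t\,u\wedge u')=F_0+F_1t+F_2t^2$. If $\mathcal D$ is nonzero modulo $p$, let $G_p(A)$ be one
of its nonzero coefficients as a polynomial in $(u,u')$.

If $\mathcal D$ is zero modulo $p$, let $G_p:=F\bmod p$. In this case every irreducible factor
of $F$ over $\overline\F_p$ has even multiplicity. Otherwise, $F$ would have a zero of odd order
on a coordinate line through a general zero of that factor. This zero would be simple,
contradicting $\mathcal D=0$. So $F\bmod p$ is a constant times a square, and all its nonzero
values on $\Alt_n(\F_p)$ are squares.

Let $A$ be given by Proposition~\ref{prop:sieve}. Its entries are $\ll\Delta^\eps$. The vector
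$\nu_0:=\nu(L(A))$ is primitive, by (i) and~\eqref{eq:small}. Let $p_0$ be the least prime not
dividing $M$. As $L(A)$ is transverse to $E_n$ modulo $p_0$, the form $\gen{\nu_0,\cdot}$ on
$E_n$ is nonzero modulo $p_0$. By Lemma~\ref{lem:Legendre}, there are $u,u'$ with coordinates
$\ll\Delta^\eps$ such that
$$\gen{\nu_0,u}(u_1u_2'-u_1'u_2)\not\equiv0\bmod p_0,$$
and such that $\mathcal D(A,u,u')\not\equiv0\bmod p$ for each $p\mid Q$ of the first kind. We
replace $u,u'$ by a basis of the primitive closure of their span. Then $Z=u\wedge u'$ is
primitive, with entries $\ll\Delta^\eps$. The conditions on $\mathcal D$ still hold, and $\nu_0$
is not orthogonal to both $u$ and $u'$.

\medskip\noindent
{\bf Step 4: a pencil.}
Write $\den(A)^2P(A+tZ)=\nu_0+\nu_1t+\nu_2t^2$. The $\nu_i$ lie in $S_1$, because the
$y_i(A+tZ)$ are the images of the $y_i(A)$ under an isometry with entries in $\Z[t]$. Since
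$a_ia_j\ll1$ for $i\ne j$, we have $\norm{y_i(A+tZ)}\ll\Delta^\eps/a_i$ for $t=0,\pm1$.
Lemma~\ref{lem:volume} and~\eqref{eq:beta} now give
\begin{equation}\label{eq:nui}
\norm{\nu_i}\ll\Delta_1\Delta^\eps\qquad(i=0,1,2).
\end{equation}
Put $\nu(a,c):=a^2\nu_0+ac\,\nu_1+c^2\nu_2$. If $a>0$ is prime to $cM$, then
$\den(A+\frac caZ)=a\den(A)$, and hence
\begin{equation}\label{eq:pencil}
\nu(a,c)=\nu\bigl(L(A+\tfrac caZ)\bigr).
\end{equation}

Consider the binary form $q(a,c):=\gen{\nu(a,c),\xi}$. By Steps 2 and 3, for each $p\mid MN$,
either $q(1,0)\in(\Z_p^\times)^2$, or $p$ is large and $q$ is nondegenerate modulo $p$. In both
cases $q(a,c)=1$ has a solution in $\Z_p$ with $a$ a unit. So there is a class $(a_0,c_0)$
modulo $MN$ with $a_0$ invertible and $q(a_0,c_0)\equiv1\bmod MN$. On this class, $\nu(a,c)$ is
nonzero modulo every $p\mid MN$.

The coordinates of $\nu(t,1)$ in the reduced basis are coprime in $\Q[t]$. Indeed, they have no
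common real zero, by Lemma~\ref{lem:volume} and $\nu_2\ne0$. They have no common quadratic
factor either, since $\nu_2$ is orthogonal to $u$ and $u'$, whereas $\nu_0$ is not. Their
coefficients are $\ll\Delta^{O(1)}$. By Cramer's rule, the ideal that they generate in $\Z[t]$
contains a positive integer $R\ll\Delta^{O(1)}$.

Fix $c\equiv c_0$ with $0<c\le MN$. For $p\nmid cR$, the vector $\nu(a,c)$ is nonzero modulo $p$
for every $a$. For the primes $p\mid cR$ with $p\nmid MN$, choose a coordinate of $\nu_0$ that is
nonzero modulo $p$, and apply Lemma~\ref{lem:Legendre} to that coordinate of $\nu(a_0+MNs,c)$.
We obtain $a\equiv a_0$ with $0<a\ll N\Delta^\eps$ such that $\nu(a,c)$ is primitive. In
particular, $a$ is prime to $c$. By~\eqref{eq:pencil}, the Lagrangian $L:=L(A+\frac caZ)$
satisfies the hypotheses of Lemma~\ref{lem:congruence}. By~\eqref{eq:nui}, we have
$\gen{x,e(L)}\ll N^2\Delta_1\Delta^\eps=\Delta^{1+\eps}$. \qed

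\subsection{Proof of Corollary~\ref{cor:K3}}

Let $\NNN$ be the nef cone, and let $\Gamma_\NNN$ be its stabilizer in $\Gamma_S$. We have
$\Gamma_S=W\rtimes\Gamma_\NNN$, where $W$ is generated by the reflections in $(-2)$-vectors. By
the Torelli theorem~\cite{PSS,Ogus}, every element of $\Gamma_\NNN$ is induced by an
automorphism. For nef $u$ and $w\in W$, the difference $u^w-u$ is a nonnegative combination of
classes of curves. Hence, if $\gamma=gw$ with $g\in\Gamma_\NNN$ and $w\in W$, then
\begin{equation}\label{eq:Weyl}
\gen{u^g,u'}\le\gen{u^\gamma,u'}\quad\text{for all nef } u,u'.
\end{equation}
Thus (1) follows from Theorem~\ref{thm:main}\,(2).

For (2), take $f^*=f+\sigma$, so that $h=f+f^*$. There is $\gamma\in\Gamma_S$ such that
$v^\gamma=af+bf^*+w^-$ with $0<b\ll\Delta\,d$. Using~\eqref{eq:Eichler}, we may assume that
$\gen{w,w}\le b^2\mu^2$. Then
$$\gen{v^\gamma,h}=b+\frac{d+\gen{w,w}}{2b}\ll(1+\mu^2)\Delta\,d,$$
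and~\eqref{eq:Weyl} gives (2).

Let $e\in S$ be primitive isotropic. Choose $x\in\HHH$ with $\gen{x,e}=\tau$. Then $x$ is thick,
and by~\eqref{eq:CS} there is $\gamma\in\Gamma_S$ with
\begin{equation}\label{eq:cusps}
\gen{e^\gamma,f}\ll\Delta .
\end{equation}
With~\eqref{eq:Weyl}, this proves (3) for fibers.

If $C$ is a $(-2)$-vector orthogonal to $x\in\HHH$ and $z$ is isotropic, then
\begin{equation}\label{eq:root}
|\gen{C,z}|\le\sqrt2\,\gen{x,z}.
\end{equation}
So a hyperplane $C^\perp$ that meets the horoball $\{\gen{x,e}<\tau\}$ contains $e$. It follows
that $x\mapsto x^\flat$ preserves $\NNN\cap\HHH$ and each of its walls. In particular, the wall
of a smooth rational curve $C$ contains a thick point $x$. Choose $g\in\Gamma_\NNN$ with
$\gen{x^g,f}\ll\Delta$. Then~\eqref{eq:root} gives $\gen{C^g,f}\ll\Delta$. This completes (3).

The set of thick points of $\NNN\cap\HHH$ is a retract of a convex set, so it is connected. For
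a suitable $B\ll\Delta$, it is covered by the $\Aut(X)$-translates of its open subset
$\Omega=\{\gen{x,f}<B\}$. Therefore $\Aut(X)$ is generated by the elements $g$ with
$\Omega^g\cap\Omega\ne\emptyset$. By~\eqref{eq:CS}, they satisfy $\gen{f^g,f}\le2B^2$. This
proves (4). \qed

\section{Examples and remarks}\label{sec:examples}

The examples for Theorem~\ref{thm:sharp} come from a nontrivial square root of $1$ modulo a
composite number. Kamber and Varj\'u~\cite{KV} use roots modulo composite numbers in a similar
way, to find elements of $\mathrm{SL}_n(\Z/q\Z)$ with no small lift.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a primitive sublattice $K'$ of rank $\rho-3$ in $E_8^2\oplus A_1$. Let $q\equiv1\bmod3$ be
large, and put $K:=K'\oplus\Z z$ with $\gen{z,z}=6q$. The lattice $S=U\oplus K^-$ has
$\Delta=6q\det K'$. The vector
$$z':=6q\Bigl(f+\frac{q-1}3f^*\Bigr)+(1-2q)z^-$$
has square $-6q$, and $z'/6q\in S^\vee$. So $\Z z'$ is an orthogonal summand of
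$U\oplus\Z z^-$, and its complement is a hyperbolic plane. Let $v\in\PPP$ be the vector of
square $2$ in that plane, and put $x:=v/\sqrt2$.

The lattice $\Pi$ contains $y:=(z',(1-2q)z)/6q$, and hence also
$$e:=3y+z=(z',z)/2q .$$
We have $\gen{e,e}=0$ and $\norm e_x^2=3/q$. Let $L$ be a Lagrangian with $b(L)=1$. Since
$e\equiv z\bmod3\Pi$, it follows from~\eqref{eq:modp} that $e\notin L$. Then~\eqref{eq:swap}
and~\eqref{eq:vol} give
$$1\le\gen{v,\nu(L_e)}\le\frac3q\,\gen{v,e(L)}.$$
By Lemma~\ref{lem:orbit}, $\height(v)\ge q/3$.

Embedding each of $A_1^-$ and $\Z z^-$ into a copy of $U$, we embed $S$ primitively into the
$K3$ lattice $U^3\oplus(E_8^-)^2$. Let $X$ be a very general complex $K3$ surface with this
N\'eron--Severi lattice. The only Hodge isometries of its transcendental lattice are $\pm1$.
(For $\rho=20$, that lattice is $\gen2\oplus\gen{6q}$.) So $\Aut(X)$ acts on $S^\vee/S$ through
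$\pm1$. The isometry $1_U\oplus(-1)$ fixes $f$ and acts as $-1$ on $S^\vee/S$. Hence the
$\Aut(X)$-orbit of $f$ lies in its $\Gamma_S$-orbit. We identify $S$ with the N\'eron--Severi
lattice so that $f$ is nef, and replace $v$ by the nef vector in its $W$-orbit. This does not
change $\height(v)$, and $\gen{v^g,f}\ge q/3\gg\Delta$ for all $g\in\Aut(X)$.
\end{proof}

\begin{example}
The exponent of $d$ cannot be lowered either. Suppose that $X$ has a fiber class $e$ that is not
$\Aut(X)$-equivalent to $f$. For an ample class $h$, the square of $v=h+te$ is linear in $t$,
and $\gen{v^g,f}\ge t$ for every $g\in\Aut(X)$.
\end{example}

\begin{example}
For a supersingular $K3$ surface of Artin invariant $\sigma_0$ in characteristic $p>3$, we have
$\Delta=p^{2\sigma_0}$. If $\sigma_0\le9$ and $f$ is a Jacobian fibration, we obtain
$\gen{v^g,f}\ll p^{2\sigma_0}d$. If $\sigma_0=10$, then $N=p$, and the bound is $p^{21+\eps}d$.
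For $S=\mathrm{II}_{1,25}$ and a Weyl vector $f$, Theorem~\ref{thm:main} gives the linear shape
of~\eqref{eq:Shimada}, though not its numerical constant.
\end{example}

\begin{remark}\label{rem:list}
In the notation of Section~\ref{subsec:general}, a vector $af_1+bf^*+w^-\in\PPP$ of square $d$
is determined by $b$ and $w$, and its product with $f$ is $Nb$. The maps $T_k$ with $k\in NK$
are the Eichler transformations of $S$ at $f$, so they lie in $\Gamma_S$. They reduce $w$ modulo
$NbK$. Hence a bound $\gen{v,f}\le B$ leaves an explicit list of at most $B^{\rho-1}$ vectors.
Moving them into the nef cone by reflections, we obtain a set that meets every $\Aut(X)$-orbit
satisfying this bound.
\end{remark}

\begin{remark}
For a complex $K3$ surface, $\Gamma_\NNN$ has index at most $66$ in the image of $\Aut(X)$
(\cite[Chapter 15]{Huy}). So the $\Aut(X)$-orbit of $f$ meets at most $66$ orbits of $\Gamma_S$.
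By~\eqref{eq:Weyl}, Theorem~\ref{thm:typical} therefore holds also for the function
$\min_{g\in\Aut(X)}\gen{x^g,f}$ on $(\NNN\cap\HHH)/\Aut(X)$. The exponent of $\Delta$ is thus
$1/2$ at a typical point of the nef cone, and $1$ in the worst case.
\end{remark}

\begin{remark}
Let $K$ and $K'$ be nonisomorphic positive-definite even lattices of determinant $\Delta$ in the
same genus. Then $U\oplus K^-\cong U\oplus K'^-$ by~\cite[Corollary 1.13.4]{Nikulin}. So
$K'^-\cong e^\perp/\Z e$ for a primitive isotropic $e\in U\oplus K^-$, and by~\eqref{eq:cusps}
we may assume that $0<\gen{e,f}\ll\Delta$. The lattice $(\Z e+\Z f)^\perp$ embeds into both
$K^-$ and $K'^-$, with cyclic cokernels of order dividing $\gen{e,f}$. Thus any two classes in a
genus are joined by a single cyclic neighbor step of index $\ll\Delta$. The index need not be
prime to $\Delta$. See~\cite{Chenevier} for cyclic neighbors of unimodular lattices.
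\end{remark}

\end{document}
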